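\documentclass[abstracton]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Rg}{\mathcal{R}_{8,3}}
\newcommand{\RgBar}{\overline{\mathcal{R}}_{8,3}}
\newcommand{\RgPrime}{\mathsf{R}'_{8,3}}
\newcommand{\MgBar}{\overline{\mathcal{M}}_8}
\newcommand{\dram}{\delta_0^{(1)}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}

\title{Symmetric squares and the geometry of the level $3$ modular
variety in genus $8$}
\author{Claude}
\date{Autonomous unpublished manuscript}

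\begin{document}
\maketitle

\begin{abstract}
  To a curve $C$ of genus $8$ and a line bundle $\eta$ of order $3$ we
  attach a vector bundle of Euler characteristic zero on the symmetric
  square of $C$. An elementary lemma on polynomials shows that in general
  it has no sections. The determinant of its cohomology gives an
  effective divisor which, combined with the Brill--Noether divisor,
  proves that $\RgBar$ is of general type. The proof uses no Mukai
  bundles and no computer calculations.
\end{abstract}

\section{Introduction}

Chiodo, Eisenbud, Farkas and Schreyer proved in \cite{CEFS} that the
moduli space $\mathcal{R}_{g,3}$ of pairs $[C,\eta]$, where $C$ is a
smooth complex curve of genus $g$ and $\eta$ is a line bundle of order
$3$, is of general type for $g\geq 12$. Their divisors are jumping loci
for syzygies. One of them belongs to the following family of conditions.

Let $A$ and $B$ be line bundles on a nodal curve $X$. We view an element
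of $\wedge^aH^0(A)\otimes\wedge^bH^0(B)$ as a section
$F(x_1,\dots,x_a;y_1,\dots,y_b)$ on $X^a\times X^b$ which is alternating
in each group of variables, and we set
\[
  Z_{a,b}(A,B)=\bigl\{F\in\wedge^aH^0(A)\otimes\wedge^bH^0(B)
  \bigm| F\text{ vanishes where }x_1=y_1\bigr\}.
\]
The divisor $\mathcal{D}_{8,3}$ of \cite{CEFS} is the locus where
$Z_{3,1}(\omega_C\otimes\eta,\omega_C\otimes\eta^{-1})\neq0$. We
distribute the four points evenly instead.

\begin{theorem}\label{thm:vanishing}
  For general $[C,\eta]\in\Rg$ we have
  $Z_{2,2}(\omega_C\otimes\eta,\omega_C\otimes\eta^{-1})=0$.
\end{theorem}

From this we deduce the main theorem of Bruns' paper \cite{Bruns}:

\begin{theorem}\label{thm:main}
  $\Rg$ is of general type.
\end{theorem}

We know of two earlier arguments. Bruns combines $\mathcal{D}_{8,3}$ with
a divisor defined by twists of the Mukai bundle, whose class he computes
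on a space of linear series, and he then improves both classes along the
boundary. One of these improvements is incorrect, at least in the arXiv
version; see Remark~\ref{rem:bruns}. Colombo, Farkas, Verra and Voisin
\cite[\S4]{CFVV} instead split the Prym--Green locus into two divisors
and compute their classes. We have not checked that computation. Both
arguments need a vanishing of syzygies which was verified by computer in
\cite{CEFS}. We use neither of these vanishings, and no result of
\cite{Bruns} or \cite{CFVV}.

Our strategy is to interpret $Z_{2,2}$ as the space of sections of a
vector bundle with $\chi=0$ on the symmetric square of the curve. Its
determinant of cohomology gives the following class on the partial
compactification $\RgPrime$ by irreducible one-nodal curves.

\begin{theorem}\label{thm:class}
  The class $25\lambda-4(\delta_0'+\delta_0'')-7\dram$ is effective on
  $\RgPrime$.
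\end{theorem}

Apart from this divisor we only need the Brill--Noether divisor, which we
use in the same way as \cite{CEFS} does in odd genus. Testing a vanishing
statement on rational nodal curves is also taken from \cite{CEFS}. The
translation of syzygy conditions into cohomology on Hilbert schemes is
due to Voisin \cite{Voisin}, and our use of kernel bundles on symmetric
products follows Ein and Lazarsfeld \cite{EL}.

\paragraph{Outline of the paper}
Section~\ref{sec:moduli} collects what we need about $\RgBar$, and
section~\ref{sec:bundles} introduces the vector bundles.
Theorem~\ref{thm:vanishing} is proved in section~\ref{sec:divisor}, where
we also construct the divisor. We calculate its class in
section~\ref{sec:class} and prove Theorem~\ref{thm:main} in
section~\ref{sec:application}.

\section{The moduli space of level 3 curves}\label{sec:moduli}

Divisor classes have rational coefficients. We often write tensor
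products of line bundles as products.

\subsection{Boundary divisors}\label{subsec:boundary}

Let $\RgBar$ be the compactification of \cite[\S1]{CEFS}. It is an
irreducible projective variety with finite quotient singularities, and
the forgetful map $\pi\colon\RgBar\to\MgBar$ is finite. We write
$\lambda,\delta_0,\dots,\delta_4$ both for the usual classes on $\MgBar$
and for their \emph{pullbacks} by $\pi$. There are three boundary
divisors over $\Delta_0$, and
\[
  \delta_0=\delta_0'+\delta_0''+3\dram .
\]
Let $\RgPrime$ be the smooth stack of level curves whose stable model is
irreducible with at most one node. Over $\Delta_0'$ and $\Delta_0''$ the
bundle $\eta$ is a $3$-torsion line bundle on the stable model.

Over $\Delta_0^{(1)}$ the universal stable curve has the singularity
$uv=\tau^3$. Its minimal resolution $f\colon\XX\to\RgPrime$ replaces the
node by a chain of two $(-2)$-curves, which sweep out divisors $E$ and
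$E'$. This resolution dominates the universal quasi-stable curve
\cite[\S1.2]{CEFS}. Hence it carries a line bundle $\eta$, of degree $1$
on the fibres of $E$ and $0$ on those of $E'$, together with a map
$\eta^3\to\OO_\XX$ that is an isomorphism away from $E\cup E'$. We put
$\eta'=\eta^{-1}(-E-E')$. Comparing degrees on the chain gives
\begin{equation}\label{eq:eta}
  \eta^3\cong\OO_\XX(-2E-E'),\qquad \eta'^{\,3}\cong\OO_\XX(-E-2E').
\end{equation}

\subsection{The canonical class}

By the main theorem of Chiodo and Farkas \cite{CF}, every pluricanonical
form on the smooth locus of $\overline{\mathcal{R}}_{g,3}$, $g\geq4$,
extends to any desingularization. So we have to show that $K_{\RgBar}$ is
big. The Harris--Mumford formula \cite{HM} gives
\begin{equation}\label{eq:K}
  \pi^*K_{\MgBar}+2\dram
  =13\lambda-2\delta_0+2\dram-3\delta_1-2(\delta_2+\delta_3+\delta_4).
\end{equation}
By the Hurwitz formula, $K_{\RgBar}$ is the sum of this class and an
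effective one. It therefore suffices to prove that \eqref{eq:K} is big.

\section{Kernel bundles on symmetric products}\label{sec:bundles}

From now on curves have arithmetic genus $8$. A nonspecial line bundle of
degree $14$ then has a $7$-dimensional space of sections.

\subsection{Smooth curves}

Let $C^{[a]}$ be the $a$-th symmetric product of a smooth curve $C$. A
line bundle $A$ on $C$ induces the tautological bundle $A^{[a]}$, with
fibre $H^0(A|_D)$ at $D$, and the line bundle $A^{(a)}$ descended from
$A^{\boxtimes a}$. The determinant $N_A=\det A^{[a]}$ is the sheaf of
alternating sections of $A^{\boxtimes a}$. We have the standard formulas
\begin{equation}\label{eq:taut}
  N_A=A^{(a)}\otimes N_\OO,\qquad \omega_{C^{[a]}}=N_\omega,\qquad
  R\Gamma(N_A)=\wedge^aH^0(A)\ \text{ if }H^1(A)=0 .
\end{equation}
Suppose that $\deg B=14$ and that $H^1(B(-D))=0$ for all $D\in C^{[a]}$.
Then the kernel $M_B$ of the surjection $H^0(B)\otimes\OO\to B^{[a]}$ has
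rank $7-a$ and determinant $N_B^{-1}$. On $C^{[a]}$ we define
\[
  \FF_{a,b}(A,B)=N_A\otimes\wedge^bM_B .
\]
If $D=x_1+\dots+x_a$ is reduced, then $\wedge^bH^0(B(-D))$ consists of
the elements of $\wedge^bH^0(B)$ that are killed by contraction with
evaluation at each $x_j$. Together with \eqref{eq:taut} this gives, for
nonspecial $A$,
\begin{gather}
  H^0(\FF_{a,b}(A,B))=Z_{a,b}(A,B),\label{eq:sections}\\
  \FF_{a,b}(A,B)^\vee\otimes\omega_{C^{[a]}}
  \cong\FF_{a,7-a-b}(\omega BA^{-1},B).\label{eq:dual}
\end{gather}

Let $W\subset\Pic^0(C)$ be the set of differences of two effective
divisors of degree $3$. It is stable under inversion and has codimension
at least $2$. If $\xi\notin W$, then Serre duality shows that
$H^1(\omega\xi(-D))=0$ for every effective $D$ of degree at most $3$.

\begin{lemma}\label{lem:H2}
  Let $L=\omega\xi$ and $L'=\omega\xi'$, where $\xi$, $\xi'$ and
  $\xi'\xi^{-1}$ lie in $\Pic^0(C)\setminus W$. Then
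  $H^2(\FF_{2,2}(L,L'))=0$.
\end{lemma}

\begin{proof}
  Let $a,b\leq3$, and let $A$ and $B$ be twists of $\omega$ by points
  outside $W$. On $C^{[a]}\times C^{[b]}$ consider the line bundle
  $(N_A\boxtimes N_B)(-\Xi)$, where $\Xi$ is the divisor of pairs having
  a point in common. Its restriction to $\{D\}\times C^{[b]}$ is
  $N_{B(-D)}$, whose only cohomology is $\wedge^bH^0(B(-D))$. So its
  derived direct image on $C^{[a]}$ is $\FF_{a,b}(A,B)$. Using the other
  projection as well, we find
  \begin{equation}\label{eq:swap}
    H^i(\FF_{a,b}(A,B))\cong H^i(\FF_{b,a}(B,A))\quad\text{for all }i.
  \end{equation}
  Put $L''=\omega\xi'\xi^{-1}$. We apply Serre duality \eqref{eq:dual}
  and \eqref{eq:swap} alternately:
  \begin{align*}
    h^2(\FF_{2,2}(L,L'))&=h^0(\FF_{2,3}(L'',L'))=h^0(\FF_{3,2}(L',L''))\\
    &=h^3(\FF_{3,2}(\omega\xi^{-1},L''))
     =h^3(\FF_{2,3}(L'',\omega\xi^{-1})).
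  \end{align*}
  The last number is zero because $C^{[2]}$ is a surface.
\end{proof}

\subsection{One-nodal curves}\label{subsec:nodal}

For singular curves we only need $a=2$. Let $f\colon\XX\to T$ be a family
of irreducible curves with at most one node over a smooth base. Assume
that near a node it is given by $uv=t$, where $t$ is one of a system of
coordinates on $T$. Let $\beta\colon\YY\to\XX\times_T\XX$ be the blow-up
of the ideal $I$ of the diagonal, and write $I\OO_\YY=\OO(-\Delta)$. Let
\[
  q\colon\YY\to\HH=\YY/S_2,\qquad h\colon\HH\to T
\]
be the quotient map and the projection.

Near a node, $\beta$ is a small resolution of the ordinary double point
$u_1v_1=u_2v_2$. One chart is
\[
  v_1=wu_2,\qquad v_2=wu_1,\qquad t=wu_1u_2,\qquad \Delta=\{u_1=u_2\},
\]
and the other is obtained by exchanging $u$ and $v$. The functions
$u_1+u_2$, $u_1u_2$, $w$ and the remaining coordinates of $T$ are
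coordinates on $\HH$. Thus $h$ is flat, its fibres are normal crossing
surfaces, and pairs of distinct smooth points are dense in each fibre.
The map $q$ is a flat double cover ramified along $\Delta$. It is the
universal family of length two subschemes of the fibres of $f$. Since
$\OO(-\Delta)$ has degree $1$ on the exceptional lines of the small
resolution, we have
\begin{equation}\label{eq:blowup}
  R\beta_*\OO(-k\Delta)=I^k\quad(k\geq0),\qquad
  \omega_{\YY/T}=\beta^*(\omega_f\boxtimes\omega_f).
\end{equation}

Put $A^{[2]}=q_*\beta^*(A\boxtimes\OO)$. As before, its determinant $N_A$
is the anti-invariant part of $q_*\beta^*(A\boxtimes A)$, and
$q^*N_A=\beta^*(A\boxtimes A)(-\Delta)$. By \eqref{eq:blowup} and base
change, the formulas \eqref{eq:taut} hold on every fibre of $h$. Hence
\eqref{eq:sections} and \eqref{eq:dual} remain true for $a=2$ on the
nodal fibres, provided that $A$ and $B$ are nonspecial and $B$ is very
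ample.

\section{Constructing the divisor}\label{sec:divisor}

\subsection{Transversality}\label{subsec:trans}

Choose general numbers $p_1,\dots,p_8\in\mathbb{C}$ and put $q_i=p_i^3$.

\begin{lemma}\label{lem:poly}
  Let $G(x_1,x_2;y_1,y_2)$ be a polynomial of degree at most $3$ in each
  variable, symmetric in $x_1,x_2$ and symmetric in $y_1,y_2$. If
  $G(q_i,x_2;p_i,y_2)$ is the zero polynomial for $i=1,\dots,8$, then
  $G=0$.
\end{lemma}

\begin{proof}
  Let $\zeta$ be a primitive cube root of unity. The polynomial
  $G(t^3,x_2;\zeta t,\zeta^2t)$ has degree at most $15$ in $t$ and
  vanishes at the $16$ values $t=\zeta^{\pm1}p_i$, so it is zero. Now
  $G(x_1,x_2;\zeta t,\zeta^2t)$ is symmetric in $x_1,x_2$ and has degree
  at most $6$ in $t$. Therefore
  \[
    G(x_1,x_2;\zeta t,\zeta^2t)=(x_1-t^3)(x_2-t^3)\,P(x_1,x_2),
  \]
  where $P$ has degree at most $2$ in each variable. By the symmetry in
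  $y_1,y_2$, the left hand side of the next equation vanishes both for
  $y_2=\zeta y_1$ and for $y_1=\zeta y_2$. So we can write
  \[
    G-(x_1-y_1^3)(x_2-y_2^3)\,P=(y_1^2+y_1y_2+y_2^2)\,Q,
  \]
  where $Q$ has degree at most $3$ in $x_1$ and at most $1$ in $y_1$.
  Substituting $(x_1,y_1)=(q_i,p_i)$ gives $Q(q_i,x_2;p_i,y_2)=0$.

  The eight monomials $x^jy^k$ with $j\leq3$ and $k\leq1$ restrict to
  distinct powers of $y$ on the curve $x=y^3$. Hence no nonzero
  combination of them vanishes at eight general points of this curve, and
  $Q=0$. Finally, $G=(x_1-y_1^3)(x_2-y_2^3)P$ is symmetric in $y_1,y_2$
  only if $P=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vanishing}]
  Attach eight chains $E_i\cup E_i'$ of two smooth rational curves to
  $\PP^1$, so that $E_i$ meets $\PP^1$ at $p_i$ and $E_i'$ meets it at
  $q_i$. The result is a nodal curve $X_0$ of genus $8$. Choose a
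  smoothing of $X_0$ over a small disc with smooth total space, and put
  $E=\sum E_i$ and $E'=\sum E_i'$.

  The bundle $\OO(-2E-E')$ has degrees $(-24,3,0)$ on $(\PP^1,E_i,E_i')$.
  These are divisible by $3$ and the total space retracts onto $X_0$, so
  this bundle has a cube root $\eta$. The bundles
  \[
    L=\omega\otimes\eta,\qquad L'=\omega\otimes\eta^{-1}(-E-E')
  \]
  restrict to bundles $L_0$ and $L_0'$ on $X_0$ of degrees $(6,1,0)$ and
  $(6,0,1)$. On a chain, each of them has exactly one section with
  prescribed values at the two ends. Restriction to $\PP^1$ therefore
  identifies both $H^0(L_0)$ and $H^0(L_0')$ with the polynomials of
  degree at most $6$. In particular $L_0$ and $L_0'$ are nonspecial. So
  is $L_0L_0'$, because $L_0'$ has a section with finitely many zeros.

  An element $F\in Z_{2,2}(L_0,L_0')$ is now a polynomial of degree at
  most $6$ in each variable. It is alternating in each pair and vanishes
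  for $x_1=y_1$, so
  \[
    F=(x_1-x_2)(y_1-y_2)\prod_{j,k=1}^2(x_j-y_k)\cdot G,
  \]
  where $G$ is symmetric in each pair and has degree at most $3$ in each
  variable. Moreover $F$ vanishes when $x_1=y_1$ is the node
  $E_i\cap E_i'$. Sections of $L_0$ are constant along $E_i'$ and
  sections of $L_0'$ are constant along $E_i$, so this says that
  $F(q_i,x_2;p_i,y_2)=0$. Since $q_i\neq p_i$, the same holds for $G$.
  Lemma~\ref{lem:poly} gives
  \begin{equation}\label{eq:X0}
    Z_{2,2}(L_0,L_0')=0 .
  \end{equation}

  In general $Z_{2,2}(A,B)$ is the kernel of the restriction map
  \[
    \wedge^2H^0(A)\otimes\wedge^2H^0(B)\to
    H^0(AB)\otimes H^0(A)\otimes H^0(B).
  \]
  Its vanishing is thus an open condition wherever $A$, $B$ and $AB$ are
  nonspecial. Hence $Z_{2,2}(\omega\eta,\omega\eta^{-1})=0$ on a nearby
  smooth fibre. There $\eta^3$ is trivial, while $\eta$ is not, because
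  $\omega\eta$ is nonspecial. As $\Rg$ is irreducible, the theorem
  follows.
\end{proof}

\subsection{Definition of the degeneracy locus}

It is convenient to let the two line bundles vary independently. Let
$\mathfrak{P}$ be the stack of triples $(X,L,L')$, where $X$ is a
connected nodal curve of genus $8$ without separating nodes and $L$, $L'$
are line bundles of total degree $14$. Such triples are unobstructed and
their nodes can be smoothed independently. So $\mathfrak{P}$ is smooth,
and the singular curves form a divisor $\partial\mathfrak{P}$ in which
the irreducible one-nodal curves are dense. In particular
$\partial\mathfrak{P}$ is irreducible.

Let $\mathfrak{U}\subset\mathfrak{P}$ be the open substack where $X$ is
irreducible with at most one node, $L$ and $L'$ are nonspecial, $L'$ is
very ample, and $H^2(\FF_{2,2}(L,L'))=0$.

\begin{lemma}\label{lem:U}
  The complement of $\mathfrak{U}$ has codimension at least $2$ in
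  $\mathfrak{P}$. For general $[C,\eta]\in\Rg$ the triple
  $(C,\omega\eta,\omega\eta^{-1})$ lies in $\mathfrak{U}$.
\end{lemma}

\begin{proof}
  Over smooth curves the first claim follows from Lemma~\ref{lem:H2}. It
  remains to treat a general point $(X,L,L')$ of $\partial\mathfrak{P}$.
  There $L$ and $L'$ are nonspecial. If $L'$ were not very ample, Serre
  duality would give $L'\otimes I_D\cong\omega\otimes I_{D'}$ for two
  subschemes $D$, $D'$ of length $2$. Such bundles $L'$ depend on at most
  $5$ parameters, so they are not general.

  The divisor $\partial\mathfrak{P}$ contains $(X_0,L_0,L_0')$, so by
  \eqref{eq:X0} the space $Z_{2,2}$ vanishes at its general point. With
  $L''=\omega L'L^{-1}$, the triple $(X,L'',L')$ is again general, hence
  $Z_{2,2}(L'',L')=0$. Fixing the last variable shows that
  $Z_{2,3}(L'',L')=0$ as well. By \eqref{eq:sections} and
  \eqref{eq:dual}, this space is dual to $H^2(\FF_{2,2}(L,L'))$.

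  For the second claim it is enough, by Lemma~\ref{lem:H2}, to show that
  $\eta\notin W$. If $\eta=\OO(D-D')$ with $D,D'\in C^{[3]}$, then
  $3(D-D')$ is the divisor of a nonconstant function with at most $6$
  distinct zeros and poles. By Riemann--Hurwitz it has at most $14+6=20$
  other branch points. So $C$ depends on fewer than $21$ parameters.
\end{proof}

Apply section~\ref{subsec:nodal} to the universal curve over
$\mathfrak{U}$. We obtain $h\colon\HH\to\mathfrak{U}$ and the bundle
$\FF=N_L\otimes\wedge^2M_{L'}$ on $\HH$. Since $H^2$ vanishes on the
fibres, $Rh_*\FF$ is locally represented by a map of vector bundles
$\mathcal{E}^0\to\mathcal{E}^1$. We will see in Lemma~\ref{lem:det} that
their ranks are equal. The determinants of these maps glue to a section
\[
  \theta\in H^0\bigl(\mathfrak{U},(\det Rh_*\FF)^{-1}\bigr)
\]
(see \cite{KM}). By \eqref{eq:sections} it vanishes exactly where
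$Z_{2,2}(L,L')\neq0$.

\section{The divisor class}\label{sec:class}

\subsection{The determinant of cohomology}

Let $f$ be the universal curve over $\mathfrak{P}$ and let $\Omega_f$ be
its sheaf of relative K\"ahler differentials, which is flat over the
base. We put
\[
  V_{ij}=Rf_*(L^iL'^{\,j}),\qquad
  V_\Omega=Rf_*(L^2L'^{\,2}\otimes\Omega_f).
\]
These perfect complexes are defined on all of $\mathfrak{P}$ and commute
with base change. Their ranks are $14(i+j)-7$ and $63$. We write $v_{ij}$
and $v_\Omega$ for their determinants, using additive notation.

\begin{lemma}\label{lem:det}
  The complex $Rh_*\FF$ has rank $0$, and $(\det Rh_*\FF)^{-1}$ is the
  restriction to $\mathfrak{U}$ of the line bundle
  \begin{equation}\label{eq:Theta}
    \Theta=29v_{11}+v_{22}+v_\Omega-14(v_{10}+v_{01})-7(v_{21}+v_{12}).
  \end{equation}
\end{lemma}

\begin{proof}
  On $\HH$ we have exact sequences
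  \begin{gather*}
    0\to\wedge^2M_{L'}\to h^*{\wedge^2}V_{01}\to
    h^*V_{01}\otimes L'^{[2]}\to\Sym^2L'^{[2]}\to0,\\
    0\to\mathcal{T}\to\Sym^2L'^{[2]}\to(L'^{\,2})^{[2]}\to0 .
  \end{gather*}
  The second one is given by multiplication, and taking determinants
  shows that $\mathcal{T}=L'^{(2)}\otimes N_\OO^2$. We tensor both
  sequences by $N_L$ and compute the direct images in $K$-theory, using
  \eqref{eq:blowup}.

  First, $Rh_*N_L=\wedge^2V_{10}$. Next,
  $Rh_*((L'^{\,j})^{[2]}\otimes N_L)$ is the direct image of
  $(LL'^{\,j}\boxtimes L)\otimes I$ from the fibre square, so it equals
  $V_{1j}\otimes V_{10}-V_{2j}$. Finally, $Rh_*(\mathcal{T}\otimes N_L)$
  is the anti-invariant part of the direct image of
  $(LL'\boxtimes LL')\otimes I^2$. The involution acts by $+1$ on $\OO/I$
  and by $-1$ on $I/I^2=\Omega_f$, so this part equals
  $\wedge^2V_{11}-V_\Omega$. Altogether,
  \begin{align*}
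    Rh_*\FF={}&\wedge^2V_{01}\otimes\wedge^2V_{10}
      -V_{01}\otimes(V_{11}\otimes V_{10}-V_{21})\\
      &+(V_{12}\otimes V_{10}-V_{22})+(\wedge^2V_{11}-V_\Omega).
  \end{align*}
  The rank is $441-7(147-35)+(245-49)+(210-63)=0$. The determinant is
  \[
    (126-147+35)(v_{10}+v_{01})+(20-49)v_{11}+7(v_{21}+v_{12})
    -v_{22}-v_\Omega=-\Theta.\qedhere
  \]
\end{proof}

\subsection{Calculation of the class}

\begin{proof}[Proof of Theorem \ref{thm:class}]
  Since $\mathfrak{P}$ is smooth, Lemma~\ref{lem:U} shows that $\theta$
  extends to a section of $\Theta$ on all of $\mathfrak{P}$. The family
  $f\colon\XX\to\RgPrime$ of section~\ref{subsec:boundary}, together with
  $L=\omega_f\otimes\eta$ and $L'=\omega_f\otimes\eta'$, defines a
  morphism $\RgPrime\to\mathfrak{P}$. The pullback of $\theta$ is
  nonzero, by the second part of Lemma~\ref{lem:U} and
  Theorem~\ref{thm:vanishing}. So the pullback of $\Theta$ is effective,
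  and it remains to compute it.

  The bundle $\omega_f$ is pulled back from the stable model. Hence it is
  trivial on the exceptional chains, and
  $\kappa=f_*(c_1(\omega_f)^2)$ equals $12\lambda-\delta_0$ by Mumford's
  formula. From \eqref{eq:eta} we get
  \[
    f_*(c_1(\eta)^2)=f_*(c_1(\eta')^2)=-\tfrac23\dram,\qquad
    f_*(c_1(\eta)c_1(\eta'))=-\tfrac13\dram .
  \]
  For a line bundle $A$ on $\XX$, Grothendieck--Riemann--Roch reads
  \[
    c_1(Rf_*A)=\lambda
    +\tfrac12f_*\bigl(c_1(A)^2-c_1(A)c_1(\omega_f)\bigr).
  \]
  Furthermore, $\Omega_f\to\omega_f$ is injective, and its cokernel is a
  line bundle on the locus of nodes. That locus pushes forward to
  $\delta_0'+\delta_0''+3\dram=\delta_0$. Therefore
  \[
    v_{ij}=\lambda+\binom{i+j}{2}\kappa-\frac{i^2+ij+j^2}{3}\,\dram,
    \qquad
    v_\Omega=\lambda+10\kappa-4\dram-\delta_0 .
  \]
  Substituting in \eqref{eq:Theta}, we obtain
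  \begin{align*}
    \Theta&=(29+1+1-28-14)\lambda+(29+6+10-42)\kappa-\delta_0\\
    &\qquad-\tfrac13(87+12+12-28-98)\dram\\
    &=25\lambda-4\delta_0+5\dram
     =25\lambda-4(\delta_0'+\delta_0'')-7\dram.\qedhere
  \end{align*}
\end{proof}

\section{Application to the birational geometry}\label{sec:application}

\subsection{The remaining boundary coefficients}

\begin{lemma}\label{lem:boundary}
  There is an effective $\mathbb{Q}$-divisor on $\RgBar$ of class
  \[
    D\equiv25\lambda-4\delta_0+5\dram-\sum_{i=1}^4b_i\delta_i
  \]
  with $b_1\geq3$ and $b_2,b_3,b_4\geq0$.
\end{lemma}

\begin{proof}
  Take the closure of the divisor of Theorem~\ref{thm:class}. Its class
  differs from $25\lambda-4\delta_0+5\dram$ by a combination of boundary
  components lying over $\Delta_1,\dots,\Delta_4$. Add the smallest
  nonnegative multiples of these components for which the class takes the
  stated form, and call the result $D$. By minimality, for each $i\geq1$
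  some component over $\Delta_i$ is not contained in $D$. So every
  complete irreducible curve in $\Delta_i$ through a general point is
  dominated by a curve $\Gamma\subset\RgBar$ with $D\cdot\Gamma\geq0$.
  We use two standard test curves (see \cite{HMo}).

  First move the node along the component of genus $8-i$. Then $\delta_i$
  has negative degree, while $\lambda$ and all other boundary classes
  have degree zero. Hence $b_i\geq0$.

  Next attach a pencil of plane cubics to a fixed pointed curve of genus
  $7$. For some $n>0$, the degrees of $\lambda,\delta_0,\delta_1$ on
  $\Gamma$ are $n,12n,-n$, and those of $\delta_2,\delta_3,\delta_4$ are
  zero. Since $\Gamma$ is not contained in $\pi^{-1}(\Delta_0)$, we have
  $3\dram\cdot\Gamma\leq\delta_0\cdot\Gamma=12n$. Thus
  $0\leq D\cdot\Gamma\leq n(25-48+20+b_1)$, that is, $b_1\geq3$.
\end{proof}

\subsection{Proof of the main theorem}

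\begin{proof}[Proof of Theorem \ref{thm:main}]
  By Eisenbud and Harris \cite[Theorem 1]{EH}, the divisor in $\MgBar$ of
  curves with a $\mathfrak{g}^2_7$ has class a positive multiple of
  \[
    \mathrm{BN}=22\lambda-3\delta_0-14\delta_1-24\delta_2
    -30\delta_3-32\delta_4 .
  \]
  With $D$ as in Lemma~\ref{lem:boundary}, the class
  \[
    \frac25D+\frac2{15}\mathrm{BN}
    =\Bigl(13-\frac1{15}\Bigr)\lambda-2\delta_0+2\dram
    -\sum_{i=1}^4c_i\delta_i
  \]
  is effective. Here $c_1\geq\frac65+\frac{28}{15}>3$, and
  $c_i\geq\frac{48}{15}>2$ for $i\geq2$. So \eqref{eq:K} is the sum of
  $\frac1{15}\lambda$ and an effective class. The Hodge class is big on
  $\MgBar$ and $\pi$ is finite, hence \eqref{eq:K} is big.
\end{proof}

\begin{remark}\label{rem:bruns}
  The proof in the arXiv version of \cite[\S6.2]{Bruns} rests on the
  claim that
  \[
    196\lambda-28(\delta_0'+2\delta_0'')-\tfrac{308}{3}\dram
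  \]
  is effective. This cannot hold. The map $\pi$ has degree $3^{16}-1$,
  and $\Delta_0'$, $\Delta_0''$, $\Delta_0^{(1)}$ have degrees
  $3^{15}-3$, $2$, $2\cdot3^{14}$ over $\Delta_0$. The pushforward of the
  class is therefore
  \[
    196(3^{16}-1)\lambda-(868\cdot3^{13}+28)\delta_0,
  \]
  of slope less than $6.1$. But a general curve of genus $8$ moves in a
  Lefschetz pencil on a K3 surface, with $\lambda=9$ and $\delta_0=66$,
  so effective divisors have slope at least $22/3$.

  The error lies in the count $h^0(X,L^2(-p-q))=9$ made there. The bundle
  $L$ has degree $9$ and is trivial on the exceptional component through
  $p$ and $q$. Vanishing at both points is thus a single condition on the
  $11$-dimensional space $H^0(X,L^2)$, and the correct value is $10$.
  The proof given above is independent of this claim.
\end{remark}

\begin{thebibliography}{CFVV17}

\bibitem[Bru18]{Bruns} G.~Bruns, \emph{Twists of Mukai bundles and the
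geometry of the level $3$ modular variety over $\MgBar$}, Trans. Amer.
Math. Soc. 370 (2018), 8359--8376; arXiv:1606.07038.

\bibitem[CEFS13]{CEFS} A.~Chiodo, D.~Eisenbud, G.~Farkas and
F.-O.~Schreyer, \emph{Syzygies of torsion bundles and the geometry of the
level $\ell$ modular variety over $\overline{\mathcal{M}}_g$}, Invent.
Math. 194 (2013), 73--118.

\bibitem[CF17]{CF} A.~Chiodo and G.~Farkas, \emph{Singularities of the
moduli space of level curves}, J. Eur. Math. Soc. 19 (2017), 603--658.

\bibitem[CFVV17]{CFVV} E.~Colombo, G.~Farkas, A.~Verra and C.~Voisin,
\emph{Syzygies of Prym and paracanonical curves of genus $8$},
\'Epijournal G\'eom. Alg\'ebrique 1 (2017), Article 7.

\bibitem[EH87]{EH} D.~Eisenbud and J.~Harris, \emph{The Kodaira dimension
of the moduli space of curves of genus $\geq23$}, Invent. Math. 90
(1987), 359--387.

\bibitem[EL15]{EL} L.~Ein and R.~Lazarsfeld, \emph{The gonality
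conjecture on syzygies of algebraic curves of large degree}, Publ. Math.
IH\'ES 122 (2015), 301--313.

\bibitem[HM82]{HM} J.~Harris and D.~Mumford, \emph{On the Kodaira
dimension of the moduli space of curves}, Invent. Math. 67 (1982),
23--88.

\bibitem[HM98]{HMo} J.~Harris and I.~Morrison, \emph{Moduli of curves},
Graduate Texts in Mathematics 187, Springer, 1998.

\bibitem[KM76]{KM} F.~Knudsen and D.~Mumford, \emph{The projectivity of
the moduli space of stable curves I}, Math. Scand. 39 (1976), 19--55.

\bibitem[Voi02]{Voisin} C.~Voisin, \emph{Green's generic syzygy
conjecture for curves of even genus lying on a K3 surface}, J. Eur. Math.
Soc. 4 (2002), 363--404.

\end{thebibliography}
\end{document}
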